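\documentclass[preprint,12pt,3p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{remark}[theorem]{Remark}
\newdefinition{question}[theorem]{Open Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fa}{F_{\A}}
\newcommand{\fa}{f_{\A}}
\newcommand{\fah}{\hat f_{\A}}
\newcommand{\Da}{D_{\A}}
\newcommand{\Ss}{\Sigma^*}
\newcommand{\So}{\Sigma^{\omega}}
\DeclareMathOperator{\num}{num}
\DeclareMathOperator{\pref}{pref}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{frontmatter}

\title{On Continuity of Weighted Finite Automata\\ and Stability of Matrix Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

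\begin{abstract}
We give a short proof of a theorem of Kari, Kazda and Steinby: testing an
average preserving weighted finite automaton (WFA) for continuity of both its
$\omega$-function and its real function is computationally equivalent to
testing a finite set of matrices for stability. We show that both problems
amount to asking whether the word function of a WFA tends to zero on long
words. The resulting reductions are explicit and many-one.

We also give brief proofs of two structure theorems of the same authors, on
which their proof drew or which accompanied it. Our proof of the equivalence
needs neither.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A weighted finite automaton (WFA) assigns a real number to each finite word.
Passing to the limit along prefixes gives a function $\fa$ on infinite words,
and reading these words as binary expansions gives a function $\fah$ on
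$[0,1)$. Functions of this kind were studied by Culik and
Karhum\"aki~\cite{CKarh} and used for image compression by Culik and
Kari~\cite{CKari}.

Kari, Kazda and Steinby~\cite{KKS} proved that, for average preserving
automata, deciding whether $\fa$ and $\fah$ are both continuous is equivalent
to deciding whether all infinite products of a finite set of matrices are
zero. Decidability of the latter problem is a well-known open question;
see~\cite{BTT} and, for a recent account, \cite{SLL}. We know of no proof of
the equivalence other than the original one. In one direction, that proof
derives a canonical form from the properties of infinite matrix products and
evaluates two such products by inverting matrices. In the other, it passes to
a pair of $n\times n$ matrices, tests each with a Lyapunov equation, and
builds $n^2$ automata. These are analyzed by a convergence lemma for block
triangular products, which relies on a theorem of Berger and Wang~\cite{BW}.

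Here we replace these steps with two observations. First, $\fa$ and $\fah$ are
both continuous exactly when the differences between values on neighbouring
words tend to zero, and these differences are again computed by a WFA. Second,
a sum of rescaled copies of one bump, placed on disjoint intervals, is
continuous if their heights tend to zero, and the heights can be prescribed by
any WFA.

Several ingredients are borrowed. Testing continuity by neighbouring
differences is a standard method for subdivision schemes~\cite{DGL}; see
also~\cite{MP}. Lemmas~\ref{geometric}--\ref{decay} are known, and the argument
for Lemma~\ref{approx} comes from~\cite{KKS}. An auxiliary function with mean
zero and zero boundary values also appears in~\cite{KKS}; the simplification
comes from keeping its copies disjoint. Encoding many matrices with two letters
is a familiar device~\cite{BT,KKS}, as is the lifting
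$X\mapsto B^TXB$~\cite{BN}. We prove everything that we use.

Section~\ref{prelim} fixes the notation and relates stability to the decay of
word functions. Section~\ref{omega} treats $\omega$-functions; only its first
lemma is needed for the main result. Section~\ref{real} makes the two
observations precise and deduces the equivalence (Theorem~\ref{main}).

\section{Preliminaries}\label{prelim}

Let $\Sigma$ be a finite alphabet. We write $\Ss$ and $\So$ for the sets of
finite and infinite words, $|u|$ for the length of $u$, and $\pref_k(z)$ for
the first $k$ letters of $z$. With the product topology, $\So$ is a compact
metrizable space. Given square matrices $A_a$ ($a\in\Sigma$) of equal size, put
$A_u=A_{u_1}\cdots A_{u_k}$ for $u=u_1\cdots u_k$. The empty product is the
identity matrix $E$, and $\|\cdot\|$ is the operator norm.

As in~\cite{KKS}, the inputs of algorithms have entries in a subfield of $\R$,
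such as $\mathbb Q$, in which arithmetic and equality tests are effective.

\begin{definition}
The set $\{A_a\mid a\in\Sigma\}$ is \emph{stable} if $A_{\pref_k(z)}\to0$ for
every $z\in\So$.
\end{definition}

Stability forces a geometric rate of convergence (cf.~\cite{DL}).

\begin{lemma}\label{geometric}
If $\{A_a\mid a\in\Sigma\}$ is stable, then $\|A_u\|\le K\lambda^{|u|}$ for
some $K>0$, some $\lambda\in(0,1)$ and all $u\in\Ss$.
\end{lemma}

\begin{proof}
Every infinite word has a nonempty prefix $p$ with $\|A_p\|\le1/2$. By
compactness there is an $L$ such that every word of length $L$ has such a
prefix. Remove such prefixes, each of length at most $L$, from $u$ until fewer
than $L$ letters remain. This takes at least $\lfloor |u|/L\rfloor$ steps, so
$\|A_u\|\le 2^{-\lfloor|u|/L\rfloor}\max_{|r|<L}\|A_r\|$.
\end{proof}

\subsection*{Automata and their word functions}

A WFA $\A$ with $n$ states consists of an initial row vector $I$, a final
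column vector $F$ and $n\times n$ transition matrices $A_a$. The $(p,q)$ entry
of $A_a$ is the weight of the edge from $p$ to $q$ labelled $a$. The
\emph{word function} and the \emph{$\omega$-function} of $\A$ are
\[
\Fa(u)=IA_uF,\qquad \fa(z)=\lim_{k\to\infty}\Fa(\pref_k(z)),
\]
the latter being defined where the limit exists. Whenever we call a function
continuous, we include the requirement that it be everywhere defined.

The automaton is \emph{left minimal} if the vectors $IA_u$ span all row
vectors, \emph{right minimal} if the vectors $A_uF$ span all column vectors,
and \emph{minimal} if both hold. We allow $n=0$, and regard $0\times0$ matrices
as stable. The next lemma goes back to Sch\"utzenberger~\cite{Sch}.

\begin{lemma}\label{minimize}
From any WFA one can compute a minimal WFA with the same word function.
\end{lemma}

\begin{proof}
The spans $V_k$ of $\{IA_u\mid |u|\le k\}$ satisfy
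$V_{k+1}=V_k+\sum_aV_kA_a$, so they are constant from $k=n$ on. Restricting
the automaton to the invariant space $V_n$ makes it left minimal. Now restrict
it in the same way to the span $U$ of the column vectors $A_uF$. This makes it
right minimal. It stays left minimal, because a spanning set of linear forms
restricts to a spanning set of linear forms on $U$.
\end{proof}

\begin{definition}
A function $G:\Ss\to\R$ \emph{decays} if $\max_{|u|=k}|G(u)|\to0$ as
$k\to\infty$.
\end{definition}

A minimal automaton grows at the same rate as its word function; see, for
example,~\cite{KS}. We need the following case.

\begin{lemma}\label{decay}
The word function of a minimal WFA decays if and only if its transition
matrices form a stable set. Consequently, every decaying word function of a WFA
is $O(\lambda^{|u|})$ for some $\lambda\in(0,1)$.
\end{lemma}

\begin{proof}
By minimality, each entry of $A_u$ is a fixed finite linear combination of
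numbers $(IA_p)A_u(A_qF)=\Fa(puq)$. Hence decay implies stability.
Lemma~\ref{geometric} gives the converse and, together with
Lemma~\ref{minimize}, the last claim.
\end{proof}

Finally, $\A$ is \emph{average preserving} (ap) if $\sum_aA_aF=|\Sigma|F$. In
that case
\begin{equation}\label{ap}
\Fa(u)=\frac1{|\Sigma|}\sum_{a\in\Sigma}\Fa(ua)\qquad(u\in\Ss).
\end{equation}
Conversely, a left minimal WFA satisfying (\ref{ap}) is ap.

\section{Continuous $\omega$-functions}\label{omega}

\subsection{Approximation by the word function}

\begin{lemma}\label{approx}
Let $\A$ be ap and $\fa$ continuous. Then there are numbers $\eta_k\to0$ such
that $|\Fa(u)-\fa(uz)|\le\eta_{|u|}$ for all $u\in\Ss$ and $z\in\So$.
\end{lemma}

\begin{proof}
Let $\eta_k$ be the supremum of $|\fa(uy)-\fa(uz)|$ over $|u|=k$ and
$y,z\in\So$. By uniform continuity, $\eta_k\to0$. By (\ref{ap}), we can extend
$u$ one letter at a time without ever decreasing $\Fa$, and also without ever
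increasing it. This gives $y,y'\in\So$ with $\fa(uy')\le\Fa(u)\le\fa(uy)$. Both
bounds are within $\eta_{|u|}$ of $\fa(uz)$.
\end{proof}

\subsection{Normal forms}

The two theorems below are the structure theorems of~\cite[Section 3]{KKS}.
They also have short proofs, which we include although Section~\ref{real} does
not use them.

\begin{theorem}\label{normalize}
Let $\A$ be a WFA and $w\in\So$. Suppose that $\fa$ agrees on $\Ss w$ with a
continuous function $g:\So\to\R$. Then $g=f_\B$ for some ap WFA $\B$. If $\A$
is left minimal, only its final vector has to be changed.
\end{theorem}

\begin{proof}
By Lemma~\ref{minimize} we may assume that $\A$ is left minimal. Put
$G(u)=\int g(uz)\,dz$, using the uniform product measure on $\So$. A relation
$\sum_i\alpha_iIA_{u_i}=0$ implies $\sum_i\alpha_ig(u_iz)=0$ for $z\in\Ss w$,
hence for all $z$ by density, and so $\sum_i\alpha_iG(u_i)=0$. Thus there is a
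vector $F'$ with $IA_uF'=G(u)$ for all $u$. The function $G$ satisfies
(\ref{ap}), and $G(\pref_k(z))\to g(z)$ by continuity.
\end{proof}

\begin{theorem}\label{canonical}
Let $\A$ be a minimal ap WFA with $\fa\ne0$. Then $\fa$ is continuous if and
only if, in some basis,
\[
A_a=\begin{pmatrix}B_a&\mathbf b_a\\ \mathbf 0&1\end{pmatrix}
\qquad\text{with $\{B_a\mid a\in\Sigma\}$ stable.}
\]
\end{theorem}

\begin{proof}
Put $d_a=A_aF-F$, and let $W$ be the invariant space spanned by all $A_vd_a$.
By telescoping, $W$ contains every $A_uF-F$, so $W+\R F=\R^n$. If $\fa$ is
continuous, then Lemma~\ref{approx} gives
$IA_pA_uA_vd_a=\Fa(puva)-\Fa(puv)\to0$ as $|u|\to\infty$. By left minimality,
$A_ux\to0$ for all $x\in W$. As $\fa\ne0$, we have $F\notin W$. A basis of $W$
followed by $F$ yields the stated form.

Conversely, in this form $d_a$ has last coordinate zero. By
Lemma~\ref{geometric}, $\Fa(ua)-\Fa(u)=IA_ud_a=O(\lambda^{|u|})$. So $\fa$ is
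the uniform limit of the continuous functions $z\mapsto\Fa(\pref_k(z))$.
\end{proof}

\section{Continuous real functions}\label{real}

Now let $\Sigma=\{0,1\}$. The map $\num(z)=\sum_{i\ge1}z_i2^{-i}$ from $\So$
onto $[0,1]$ is continuous. Two distinct words have the same image exactly when
they are $v01^\omega$ and $v10^\omega$ for some $v\in\Ss$. The \emph{real
function} $\fah$ on $[0,1)$ is defined by $\fah(\num(z))=\fa(z)$ for words $z$
that do not end in $1^\omega$. For $u\in\Ss$, let $J_u$ be the interval
$[\num(u0^\omega),\num(u1^\omega)]$.

\subsection{A criterion for continuity}

Among the words of a given length, the lexicographic successor of $v01^k$ is
$v10^k$. Define the \emph{difference function} of $\A$ by
\[
\Da(v01^k)=\Fa(v10^k)-\Fa(v01^k),\qquad \Da(1^k)=0
\qquad(v\in\Ss,\ k\ge0).
\]

\begin{lemma}\label{difference}
The function $\Da$ is the word function of the WFA
\[
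I'=\begin{pmatrix}I&0&0\end{pmatrix},\quad
A'_0=\begin{pmatrix}A_0&A_1&A_0\\0&0&0\\0&0&0\end{pmatrix},\quad
A'_1=\begin{pmatrix}A_1&0&0\\0&A_0&0\\0&0&A_1\end{pmatrix},\quad
F'=\begin{pmatrix}0\\F\\-F\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
The first block of $I'A'_v$ is $IA_v$. Hence
$I'A'_{v01^k}=(IA_{v01^k},\,IA_{v10^k},\,IA_{v01^k})$, while
$I'A'_{1^k}=(IA_{1^k},0,0)$. Multiply by $F'$.
\end{proof}

\begin{theorem}\label{criterion}
Let $\A$ be an ap WFA over $\{0,1\}$. Then $\fa$ and $\fah$ are both continuous
if and only if $\Da$ decays.
\end{theorem}

\begin{proof}
Suppose that both functions are continuous. The words $v01^k0^\omega$ converge
to $v01^\omega$, and their images under $\num$ converge to
$\num(v10^\omega)<1$. Therefore
\begin{equation}\label{glue}
\fa(v01^\omega)=\fa(v10^\omega)\qquad(v\in\Ss).
\end{equation}
By Lemma~\ref{approx}, both $\Fa(v01^k)$ and $\Fa(v10^k)$ are within
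$\eta_{|v|+k+1}$ of this common value. So $|\Da(u)|\le2\eta_{|u|}$ for all $u$.

Conversely, suppose that $\Da$ decays. By Lemmas~\ref{difference}
and~\ref{decay}, $\Da(u)=O(\lambda^{|u|})$ for some $\lambda\in(0,1)$. By
(\ref{ap}),
\[
\Fa(u1)-\Fa(u)=\Fa(u)-\Fa(u0)=\tfrac12\Da(u0).
\]
So the continuous functions $z\mapsto\Fa(\pref_k(z))$ converge uniformly, and
$\fa$ is continuous. Letting $k\to\infty$ in $\Da(v01^k)$ gives (\ref{glue}).
Hence $\fa=\varphi\circ\num$ for some $\varphi:[0,1]\to\R$. For each closed
$Z\subseteq\R$, the set $\varphi^{-1}(Z)=\num(\fa^{-1}(Z))$ is compact. Thus
$\varphi$ is continuous, and so is its restriction $\fah$.
\end{proof}

\subsection{Constructing real functions from bumps}

Our bump is the polynomial $\psi(t)=t(1-t)(1-2t)$. It satisfies
\[
\psi(0)=\psi(1)=0,\qquad \int_0^1\psi=0,\qquad \psi(1/4)\ne0.
\]
Polynomials are computed by WFA~\cite{CKarh}, as follows. Identify row vectors
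of length four with polynomials $p$ of degree at most three. Let $\Pp$ be the
WFA whose initial vector $I''$ is $\psi$, whose matrix $P_a$ acts by
$p(t)\mapsto p((a+t)/2)$ for $a=0,1$, and whose final vector $F''$ is the form
$p\mapsto\int_0^1p$. All entries are rational, and splitting the integral at
$1/2$ shows that $\Pp$ is ap. The value $F_\Pp(u)$ is the mean of $\psi$ over
$J_u$. In particular, $f_\Pp=\psi\circ\num$ and $I''F''=0$.

\begin{theorem}\label{bumps}
From a WFA $\Sw$ over $\{1,\dots,m\}$ one can compute an ap WFA $\A$ over
$\{0,1\}$ with the following property. If $F_\Sw$ decays, then $\fa$ and $\fah$
are both continuous. Otherwise neither is continuous.
\end{theorem}

\begin{proof}
Let $c$ be the injective morphism with $c(i)=0^i1$ for $1\le i\le m$. Replace
each edge of $\Sw$ labelled $i$ by a path labelled $c(i)$ through new states,
whose initial and final weights are zero. The first edge of the path keeps the
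old weight, and the others get weight $1$. The resulting WFA
$\C=(I',C_0,C_1,F')$ has value $F_\Sw(w)$ on $c(w)$, and value zero on words
outside the image of $c$. Define $\A$ by
\[
I=\begin{pmatrix}I'&0\end{pmatrix},\quad
A_0=\begin{pmatrix}C_0&0\\0&P_0\end{pmatrix},\quad
A_1=\begin{pmatrix}C_1&F'I''\\0&P_1\end{pmatrix},\quad
F=\begin{pmatrix}0\\F''\end{pmatrix}.
\]
Since $\Pp$ is ap and $I''F''=0$, we have $(A_0+A_1)F=2F$. Multiplying the
blocks gives
\[
\Fa(v)=\sum_{v=p1u}F_\C(p)F_\Pp(u).
\]

Put $p_w=c(w)1$. The last letter of $p_w$ is its only $1$ that does not
directly follow a $0$, so no $p_w$ is a prefix of another. The sum above
therefore has at most one nonzero term, and
\begin{equation}\label{values}
\fa(p_wz)=F_\Sw(w)\,\psi(\num(z))\qquad(z\in\So),
\end{equation}
while $\fa$ is zero on the words that begin with no $p_w$.

Let $\psi_w:[0,1]\to\R$ be the copy of $\psi$ rescaled to $J_{p_w}$ and
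extended by zero. As $\psi(0)=\psi(1)=0$, this function is continuous, and it
vanishes at $\num(z)$ unless $z$ begins with $p_w$. Hence
\[
\fa=\varphi\circ\num,\qquad\text{where }\varphi=\sum_wF_\Sw(w)\,\psi_w,
\]
and at each point at most one term of the series is nonzero. If $F_\Sw$ decays,
the series converges uniformly. Then $\varphi$, $\fa$ and $\fah$ are
continuous.

Suppose that $F_\Sw$ does not decay. The words $p_w0^\omega$ and
$p_w010^\omega$ share a prefix longer than $w$. By (\ref{values}), their values
under $\fa$ differ by $\psi(1/4)F_\Sw(w)$. So $\fa$ is not uniformly continuous
on $\So$. For nonempty $w$, these words represent points of $[0,1/2]$ at
distance less than $2^{-|w|}$, so $\fah$ is not uniformly continuous on
$[0,1/2]$. Both spaces are compact, so neither function is continuous.
\end{proof}

\subsection{The decision problems}

We keep the names given to the two problems in~\cite{KKS}.

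\bigskip
\noindent{\sc Matrix Product Stability}:

{\bf Input:} Real $n\times n$ matrices $B_1,\dots,B_m$.

{\bf Question:} Do they form a stable set?

\bigskip
\noindent{\sc Ap-WFA uniform continuity}:

{\bf Input:} An ap WFA $\A$ over $\{0,1\}$.

{\bf Question:} Is $\fa$ continuous on $\So$ and $\fah$ continuous on $[0,1)$?

\bigskip
We can now prove the theorem of~\cite[Section 4.2]{KKS}. Each reduction turns
one instance into one instance with the same answer.

\begin{theorem}\label{main}
Each of the problems {\sc Matrix Product Stability} and {\sc Ap-WFA uniform
continuity} is many-one reducible to the other.
\end{theorem}

\begin{proof}
Given an ap WFA $\A$, minimize the automaton of Lemma~\ref{difference}. By
Lemma~\ref{decay}, its two transition matrices form a stable set if and only if
$\Da$ decays. By Theorem~\ref{criterion}, this happens if and only if $\fa$ and
$\fah$ are both continuous.

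Given $B_1,\dots,B_m$, identify row vectors of length $n^2$ with $n\times n$
matrices $X$. Let $\Sw$ be the WFA with initial vector $E$, transitions
$X\mapsto B_i^TXB_i$ and final form $X\mapsto\tr X$. Then
$F_\Sw(w)=\tr(B_w^TB_w)$ is the sum of the squares of the entries of $B_w$. By
Lemma~\ref{geometric}, it decays if and only if $\{B_1,\dots,B_m\}$ is stable.
Apply Theorem~\ref{bumps} to $\Sw$.
\end{proof}

\begin{remark}
For an unstable input, the second reduction makes both $\fa$ and $\fah$
discontinuous. So it also reduces stability to the continuity of either
function alone, even under the promise that $\fa$ is everywhere defined. It
also recovers the inseparability statement of~\cite{KKS}: an algorithm that
separates the ap WFA with both functions continuous from those with $\fa$
discontinuous would decide stability.
\end{remark}

\section{Conclusions}

Stability of a matrix set and joint continuity of $\fa$ and $\fah$ are two
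forms of one question: does the word function of a given WFA decay? Taking
neighbouring differences turns continuity into decay, and summing disjoint
bumps turns decay into continuity. No canonical form and no theory of
convergent matrix products beyond Lemma~\ref{geometric} is needed.

Kari, Kazda and Steinby also asked whether the equivalence holds for the
continuity of $\fah$ alone. Theorem~\ref{bumps} supplies one of the two
reductions. We leave the other open, since Theorem~\ref{criterion} uses the
continuity of $\fa$.

\begin{question}
Can the continuity of $\fah$ on $[0,1)$, for a given ap WFA $\A$, be decided
with an oracle for {\sc Matrix Product Stability}?
\end{question}

\end{document}
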